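\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\asy}{{\mathcal O}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\DD}{{\mathcal D}}

\begin{document}

\title[Nonlinear Stark-Wannier states]{Nonlinear Stark-Wannier states: the complete cascade and the true Stark potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the stationary one-dimensional cubic Schr\"odinger equation with a deep periodic potential and a Stark term. When the Stark term is cut off, at a distance which may grow like the inverse of the semiclassical parameter, we classify the normalized solutions attached to the first Stark-Wannier ladder. The error is exponentially small, and no value of the ratio between nonlinearity and tilt is excluded. Each bifurcation of the cascade predicted by the lattice model turns out to be a single fold, and we obtain the growth rate of the number of solutions. When the Stark term is not cut off, every finite-mode state is still close to an exact solution. This solution must carry an oscillating tail, and we determine the optimal exponential size of the tail.

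\bigskip

{\it Ams classification (MSC 2020):} 35Q55, 81Q20, 34C23.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a tilted periodic potential has long-lived states whose energies form the Stark-Wannier ladders \cite{GKK}. Ultracold atoms in a vertical optical lattice realize this system, and they are used to measure gravity \cite{FPST}. For a Bose-Einstein condensate the interaction between the atoms has to be included, and the model is the Gross-Pitaevskii equation
\begin{equation}\label{GP}
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\partial_x^2\psi+\frac1\epsilon V\psi+\alpha_1W\psi+\alpha_2|\psi|^2\psi .
\end{equation}
The potential $V$ has period $a$, $W$ is either the Stark potential $x$ or a truncation of it, the positive constants $\hbar,m,\alpha_1,\alpha_2$ are fixed, and $\epsilon\to0$. With $h=\hbar\sqrt{\epsilon/2m}$, $F=\epsilon\alpha_1$ and $\eta=\epsilon\alpha_2$, real stationary states solve
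\begin{equation}\label{SW}
-h^2\psi''+V\psi+FW\psi+\eta\psi^3=\lambda\psi,\qquad F\asymp\eta\asymp h^2 .
\end{equation}

The closest earlier work is due to Sacchetti \cite{S1,S2}. Let $f=Fa$ be the step of the ladder and $\nu\asymp h^{3/2}$ the effective nonlinearity of one well. In the anticontinuous limit the tight-binding model has normalized solutions $d_n=\pm[(\mu-fn)/\nu]^{1/2}$ supported on finite sets $S\subset\Z$, and new ones bifurcate whenever $\nu/f$ crosses an integer. The main theorem of \cite{S2}, Theorem 6, assumes that $W$ is a fixed compactly supported function equal to $x$ on $[-Na,Na]$, that $S\subset[-N,N]$ and that $\nu/f\notin\N$. It associates to $(d_n)$ a solution of \eqref{SW}, with an error $\asy(h^{1/4})$. Since $N$ is fixed while $\nu/f\to\infty$, that theorem concerns finitely many states, none of which is near its bifurcation point. The cascade was thus obtained for the lattice model only, and the true Stark potential was left aside.

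Here we treat both problems for the differential equation itself.
\begin{itemize}
\item[-] For a truncated potential, uniformly in $N$ up to the order $1/h$, every finite-mode state is exponentially close in $H^1$ to an exactly normalized solution, and there are no other solutions (Theorem \ref{main}). Nothing is assumed about $\nu/f$. We leave out only an exponentially thin energy window around the essential spectrum produced by the truncation.
\item[-] In the setting of \cite{S2} the error of the tight-binding approximation is exactly of order $h^{1/2}$ in the semiclassical $H^1$ norm (Theorem \ref{sharp}). In the unweighted $H^1$ norm it does not tend to zero, so the estimate stated in \cite{S2} needs a correction (Remark \ref{correction}).
\item[-] The bifurcation points are displaced from the integers, by amounts which can be of order one (Theorem \ref{thresholds}). Each pitchfork breaks into a regular branch and exactly one fold (Theorem \ref{fold}). The logarithm of the number of solutions per rung is asymptotic to $2\sqrt{g_\star\nu/f}$, where $g_\star=1.4367\ldots$ (Theorem \ref{count}).
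\item[-] For $W(x)\equiv x$ every finite-mode state is exponentially close, in the trapping region, to an exact solution on $\R$ (Theorem \ref{stark}). Beyond that region this solution is bounded by
\begin{equation}\label{defA}
e^{-(A-\rho)/(hF)}|x|^{-1/4},\qquad A=\frac2{3a}\int_0^aV(x)^{3/2}dx ,
\end{equation}
where $\rho>0$ is arbitrary. The constant $A$ is optimal.
\end{itemize}

Without the Stark term, stationary states were derived from lattice equations in \cite{FS,PSM}, and the bifurcations of the lattice equation were studied in \cite{ABK}. For the time-dependent reduction with a bounded perturbation see \cite{S3}. The use of nonlinear single-well states as building blocks appears in \cite{ZW}. A coding of all bounded states of periodic and quasiperiodic lattices, under hypotheses checked numerically, is given in \cite{AA,AFMZ}. Nonlinear Wannier-Stark resonances were computed numerically in \cite{REWWK,WSM}, and the breaking of a pitchfork into a fold was observed for asymmetric double wells in \cite{TKFS}.

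The general scheme, continuation from the anticontinuous limit, is that of \cite{MA}. The notion of solution-set and its link with partitions come from \cite{S1,S2}. Instead of projecting on a Bloch band, we use as unknowns the values of $\psi$ at the bottoms of the wells, as in the classical method of broken geodesics. This gives an exact lattice equation with nearest-neighbor coupling.

Our assumptions are listed in \S\ref{model}. In \S\ref{single} we study one well, in \S\ref{discrete} we derive the lattice equation, and in \S\ref{anti} we solve its anticontinuous limit. Non-resonant sites are eliminated in \S\ref{fixed}. The classification is proved in \S\ref{existence}, the cascade in \S\ref{cascade}, and the true Stark potential is treated in \S\ref{true}.

\subsection*{Notation}
The parameter $h$ is always small enough. Unless otherwise said, this smallness and the constants $C$ depend only on $V$ and on the fixed parameters in \eqref{GP}; they do not depend on $W$, $N$, $S$ or on the site $n$. We write $p\asymp q$ if $1/C\le p/q\le C$, and $p\simeq q$ if $p=q(1+\asy(h^{1/2}))$. We put
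\[
\|v\|_h^2=\|v\|_{L^2}^2+h\|v'\|_{L^2}^2,\qquad [v]_x=v(x+0)-v(x-0).
\]
Sequences are measured in $\ell^2$, and functions in $H^1_0$ of an interval are extended by zero. The \emph{mass} of $\psi$ is $\int\psi^2$. The \emph{distance} between two pairs $(\psi_1,\lambda_1)$ and $(\psi_2,\lambda_2)$ is $\|\psi_1-\psi_2\|_{H^1}+|\lambda_1-\lambda_2|$, with the unweighted $H^1$ norm.

\section{Description of the model and assumptions}\label{model}

{\bf Hyp.1} {\it $V$ is smooth and $a$-periodic, it vanishes at the points $x_n=na$ and is positive elsewhere, and $V''(0)=2\omega^2$ with $\omega>0$.}

\medskip

{\bf Hyp.2} {\it $W$ is a real measurable function, possibly depending on $h$, such that for some integer $N\ge1$
\[
W(x)=x\ \text{ if }|x|\le Na,\qquad W(x)=0\ \text{ if }|x|\ge h^{-2},\qquad F\|W\|_{L^\infty}\le\kappa h .
\]
Here $\kappa\in(0,\omega/10]$ is a constant, fixed after Lemma \ref{cell}.}

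\medskip

Hyp.2 is in force up to \S\ref{cascade}, and until then a \emph{solution} is a real pair $(\psi,\lambda)\in H^1(\R)\times\R$ satisfying \eqref{SW}. Complex stationary states in $H^1$ carry no current, so they are real up to a constant phase.

\begin{remark}
The condition $V''(0)>0$ is implicit in \cite{S2}, where the first gap is of order $h$ and $\nu\asymp h^{3/2}$. Every $W$ allowed in \cite{S2} satisfies Hyp.2. Hyp.2 also allows $N\asymp1/h$, the scale at which the ladder of the second band reaches the same energies.
\end{remark}

\begin{remark}
We prescribe the mass $M\in[h,2]$. Dividing $\psi$ by $\sqrt M$ normalizes it and turns $\eta$ into $M\eta$. So varying $M$ amounts to moving the ratio between nonlinearity and tilt from $\asy(h^{1/2})$ to twice its actual value, and the cascade is followed from its beginning.
\end{remark}

\section{Preliminary results. One well in the semiclassical limit}\label{single}

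\subsection{Linear estimates}
Let
\[
H_B=-h^2\frac{d^2}{dx^2}+V,\quad H=H_B+FW,\quad I_n=\Big(x_n-\frac a2,x_n+\frac a2\Big),\quad J_n=(x_n,x_{n+1}).
\]
We denote by $E_n$ and $u_n>0$ the first eigenvalue and normalized eigenfunction of $H$ on $I_n$ with Dirichlet conditions, and by $\Lambda$ and $w_n$ those of $H_B$. Then $|E_n-\Lambda|\le\kappa h$. We set
\[
\nu_n=\eta\|u_n\|_{L^4}^4,\qquad \nu=\nu_0 .
\]
If $|n|<N$ then $E_n=E_0+nf$ and $\nu_n=\nu$. A site is called \emph{flat} if $W=0$ on $I_n$, in which case $E_n=\Lambda$. At most $Ch^{-2}$ sites are not flat.

We recall the harmonic approximation \cite{He,Si}. Put $\tilde v(y)=h^{1/4}v(x_n+h^{1/2}y)$. If $FW=o(h)$ on $I_n$, the $l$-th Dirichlet eigenvalue of $H$ on $I_n$ is $(2l-1)\omega h+o(h)$, and the rescaled eigenfunction tends in $L^2$ to the $l$-th eigenfunction $G_l$ of $-d^2/dy^2+\omega^2y^2$. On a half-line with a Dirichlet condition the lowest level of this oscillator is $3\omega$. Therefore, by the same localization argument, the first Dirichlet eigenvalue of $H_B$ on $J_n$ is $3\omega h+o(h)$.

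Consider the bilinear form and the complex disc
\[
q_\lambda(v,z)=\int h^2v'z'+(V+FW-\lambda)vz,\qquad \DD=\{|\lambda-\Lambda|<4\kappa h\}.
\]
On $\DD$ we have $\operatorname{Re}\lambda-FW\le(\frac32\omega+o(1))h$. Hence
\begin{equation}\label{coercive}
\operatorname{Re}q_\lambda(v,\bar v)\ge\frac hC\|v\|_h^2\qquad\text{if }\lambda\in\DD\text{ and }v(x_n)=0\text{ for all }n .
\end{equation}
On every interval of length at least $a$ the Sobolev inequality gives
\begin{equation}\label{sobolev}
\|v\|_{L^\infty}\le Ch^{-1/4}\|v\|_h,\qquad \eta\|v_1v_2v_3\|_{L^2}\le Ch^{3/2}\|v_1\|_h\|v_2\|_h\|v_3\|_h .
\end{equation}
Since $\int h^2u_n'^2+Vu_n^2\le Ch$, half of the mass of $u_n$ lies within $Ch^{1/2}$ of $x_n$. By \eqref{sobolev} and the Harnack inequality for $\tilde u_n$ it follows that
\begin{equation}\label{un}
\|u_n\|_h\le C,\qquad u_n(x_n)\asymp h^{-1/4},\qquad \nu_n\asymp h^{3/2}.
\end{equation}
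We may therefore fix a constant $R\ge20$ such that
\begin{equation}\label{defR}
\|v\|_h^2\le4+8\omega\quad\Longrightarrow\quad\sum_n|v(x_n)/u_n(x_n)|^2\le R^2/4 .
\end{equation}

Finally, suppose that $h^2v''=Qv$ on $[y_1,y_2]$ and $\operatorname{Re}Q\ge k^2$, with $k>0$. Then $h^2(|v|^2)''\ge k^2|v|^2$, and the maximum principle gives
\begin{equation}\label{barrier}
|v(x)|^2\le|v(y_1)|^2e^{-k(x-y_1)/h}+|v(y_2)|^2e^{-k(y_2-x)/h}.
\end{equation}

\subsection{Nonlinear single-well states}

\begin{lemma}\label{cell}
For complex $|c|<R$ and $\lambda\in\DD$ there is $\phi_n(c,\lambda)\in H_0^1(I_n)$ which solves \eqref{SW} on $I_n\setminus\{x_n\}$ and takes the value $cu_n(x_n)$ at $x_n$. It is holomorphic in $(c,\lambda)$, odd in $c$, and real for real arguments. Define holomorphic functions $\tau_n$, $T_n$, $K_n$ by
\[
-h^2u_n(x_n)[\phi_n']_{x_n}=\tau_n(c,\lambda)=c\,T_n(c^2,\lambda),\qquad \int\phi_n^2=K_n(c^2,\lambda).
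\]
With $s=c^2$ and $D=|\lambda-E_n|+\nu_n|s|$ we have
\begin{equation}\label{cellest}
\begin{gathered}
\|\phi_n-cu_n\|_h\le C|c|\frac Dh,\qquad |K_n(s,\lambda)-s|\le C|s|\frac Dh,\\
|T_n(s,\lambda)-(E_n-\lambda+\nu_ns)|\le C\frac{D^2}h,
\end{gathered}
\end{equation}
where $C$ does not depend on $\kappa$. Moreover $|\phi_n'|\le\beta^{11}|c|$ at the endpoints of $I_n$, where
\[
\beta=e^{-\zeta_0/h}
\]
and $\zeta_0>0$ depends only on $V$.
\end{lemma}

\begin{proof}
Write $\phi_n=cu_n+z$, with $z$ in the space of the functions $v\in H_0^1(I_n)$ such that $v(x_n)=0$. The equation is
\[
q_\lambda(z,v)=(\lambda-E_n)c\int u_nv-\eta\int(cu_n+z)^3v
\]
for all $v$ in this space. By \eqref{coercive}, \eqref{sobolev} and the Lax-Milgram lemma, this is a fixed point problem for a contraction, with Lipschitz constant $\asy(h^{1/2})$, on a ball $\|z\|_h\le C|c|$. The fixed point is holomorphic, odd in $c$, real for real arguments, and satisfies $\|z\|_h\le C|c|D/h$. The bound for $K_n$ follows. An integration by parts gives
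\[
\tau_n=q_\lambda(\phi_n,u_n)+\eta\int\phi_n^3u_n=(E_n-\lambda)\Big(c+\int zu_n\Big)+\eta\int(cu_n+z)^3u_n ,
\]
which yields the bound for $T_n$. Last, we apply \eqref{barrier} on $a/4\le|x-x_n|\le a/2$, where $Q=V+\asy(h)$. On the outer halves of these two intervals $\phi_n$ and $\phi_n''$ are bounded by $|c|e^{-1/(Ch)}$, and then the same holds for $\phi_n'$.
\end{proof}

Since $D\le(5\kappa+o(1))h$, we can and do fix $\kappa$ so that $CD/h\le1/10$ in \eqref{cellest}.

\begin{lemma}\label{ground}
For complex $\lambda$ with $|\lambda-E_n|\le10\nu_n$, the function $T_n(\cdot,\lambda)$ has exactly one zero $s_n(\lambda)$ in $|s|<50$. This zero is holomorphic in $\lambda$ and real for real $\lambda$. With $m_n(\lambda)=K_n(s_n(\lambda),\lambda)$ we have, in this range of $s$ and $\lambda$,
\begin{equation}\label{sn}
\partial_sT_n\simeq\nu_n,\qquad \nu_ns_n\simeq\nu_nm_n\simeq\lambda-E_n,\qquad \nu_ns_n'\simeq\nu_nm_n'\simeq1 .
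\end{equation}
Furthermore, if $0<\Delta\le10\nu$,
\begin{equation}\label{second}
\nu\,m_0(E_0+\Delta)-\Delta\asymp\Delta^2/h .
\end{equation}
\end{lemma}

For $0<\lambda-E_n\le10\nu_n$ the function
\[
\varphi_n(\lambda)=\phi_n\big(\sqrt{s_n(\lambda)},\lambda\big)
\]
solves the Dirichlet problem for \eqref{SW} on the whole of $I_n$, and its mass is $m_n(\lambda)$.

\begin{proof}
For $|s|<100$ and $|\lambda-E_n|<20\nu_n$ we have $D/h=\asy(h^{1/2})$. The first statement and \eqref{sn} then follow from \eqref{cellest}, Rouch\'e's theorem and Cauchy's estimates.

To prove \eqref{second}, write $\varphi_0=bu_0+z$ with $z\perp u_0$, so that $b^2\asymp\Delta/\nu$. Let $\mathcal R\ge0$ be the Dirichlet resolvent of $H$ on $I_0$ at the energy $E_0+\Delta$, reduced to $u_0^\perp$. It satisfies $\|\mathcal Rv\|_h\le Ch^{-1}\|v\|_{L^2}$. From $z=-\eta\mathcal R\varphi_0^3$ we get $\|z\|_h\le Ch^{1/2}b^3$, and then $\|z+\eta b^3\mathcal Ru_0^3\|_h\le Chb^5$. Hence $m_0=b^2+\asy(hb^6)$ and
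\[
\Delta=\frac\eta b\int u_0\varphi_0^3=\nu b^2-3\eta^2b^4\langle u_0^3,\mathcal Ru_0^3\rangle+\asy(h^{5/2}b^6).
\]
It remains to see that $\langle u_0^3,\mathcal Ru_0^3\rangle\asymp h^{-2}$. The upper bound follows from \eqref{sobolev}. The lower bound is the contribution of the third eigenfunction, because $\int G_1^3G_3\ne0$.
\end{proof}

\section{Construction of an exact discrete equation}\label{discrete}

\begin{lemma}\label{reduction}
For complex $\cc\in\ell^2$ with $\|\cc\|<R$ and for $\lambda\in\DD$ there is $\psi(\cc,\lambda)\in H^1(\R)$, holomorphic and real for real arguments, which solves \eqref{SW} on every $J_n$ and equals $c_nu_n(x_n)$ at $x_n$. For fixed $\lambda$, its restriction to $J_n$ is an odd function of the pair $(c_n,c_{n+1})$ alone. Put
\[
t_n(\cc,\lambda)=-h^2u_n(x_n)[\psi']_{x_n}=\tau_n(c_n,\lambda)+r_n(\cc,\lambda),\qquad \MM(\cc,\lambda)=\int\psi^2 .
\]
Then
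\begin{equation}\label{remainder}
\Big\|\psi-\sum_n\phi_n(c_n,\lambda)\Big\|_{H^1}+\|\mathbf r\|+\Big|\MM-\sum_nK_n(c_n^2,\lambda)\Big|\le\beta^{10}.
\end{equation}
The function $\psi(\cc,\lambda)$ solves \eqref{SW} on $\R$ if and only if
\begin{equation}\label{lattice}
c_nT_n(c_n^2,\lambda)+r_n(c_{n-1},c_n,c_{n+1},\lambda)=0,\qquad n\in\Z .
\end{equation}
Every solution of mass at most $4$ with $\lambda\in\DD$ is of this form, with $\|\cc\|\le R/2$.
\end{lemma}

\begin{proof}
On $J_n$ the function $\Phi=\phi_n(c_n,\lambda)+\phi_{n+1}(c_{n+1},\lambda)$ solves \eqref{SW} except at the midpoint $y$. We look for $\psi=\Phi+\theta$ with $\theta\in H_0^1(J_n)$, that is
\[
q_\lambda(\theta,v)=h^2[\Phi']_y\,v(y)-\eta\int\big((\Phi+\theta)^3-\Phi^3\big)v,\qquad v\in H_0^1(J_n).
\]
As in Lemma \ref{cell}, this defines a contraction on $\|\theta\|_h\le1$, and the fixed point satisfies $\|\theta\|_h\le\beta^{11}(|c_n|+|c_{n+1}|)$. We sum the squares over $n$ and use
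\[
r_n=q_\lambda(\theta,u_n)+\eta\int(\psi^3-\phi_n^3)u_n
\]
to get \eqref{remainder}. The map $\psi(\cc,\lambda)$ is bounded and its restriction to each $J_n$ is holomorphic, so it is holomorphic. Equation \eqref{lattice} says that $\psi'$ has no jumps.

Let $\psi$ be a solution of mass at most $4$. Multiplying \eqref{SW} by $\psi$ gives $h^2\|\psi'\|_{L^2}^2\le8\omega h$. By \eqref{defR} the sequence $c_n=\psi(x_n)/u_n(x_n)$ has norm at most $R/2$. The difference $v=\psi-\psi(\cc,\lambda)$ vanishes at all the points $x_n$, and $q_\lambda(v,v)\le0$ because $\eta\psi^3$ is increasing in $\psi$. So $v=0$ by \eqref{coercive}.
\end{proof}

Since $\|\psi(\cc,\lambda)\|_h\le C$, Cauchy's estimates give, on the set $\|\cc\|\le R/2$, $|\lambda-\Lambda|\le3\kappa h$,
\begin{equation}\label{lip}
\|\psi(\cc,\lambda)-\psi(\hat\cc,\hat\lambda)\|_{H^1}\le Ch^{-1/2}\big(\|\cc-\hat\cc\|+h^{-1}|\lambda-\hat\lambda|\big).
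\end{equation}

\section{Anticontinuous limit}\label{anti}

If $r_n$ is dropped from \eqref{lattice}, each $c_n$ is either $0$ or $\pm\sqrt{s_n(\lambda)}$. For a finite set $S\subset\Z$ and signs $\sigma\in\{\pm1\}^S$ we put
\[
m_S(\lambda)=\sum_{n\in S}m_n(\lambda),\qquad \Psi^{S,\sigma}(\lambda)=\sum_{n\in S}\sigma_n\varphi_n(\lambda).
\]
We denote by $\cc^0(\lambda)$ the sequence equal to $\sigma_n\sqrt{s_n(\lambda)}$ on $S$ and to zero elsewhere.

\begin{definition}
A finite non-empty set $S$ is a \emph{solution-set} for the mass $M\in[h,2]$ if there is $\lambda^S$ such that $0<\lambda^S-E_n\le10\nu_n$ for all $n\in S$ and $m_S(\lambda^S)=M$. The pairs $(\Psi^{S,\sigma}(\lambda^S),\lambda^S)$ are the \emph{finite-mode states} of mass $M$.
\end{definition}

By \eqref{sn}, $\lambda^S$ is unique and $\lambda^S-E_n\le3\nu_n$ on $S$; in particular $|\lambda^S-\Lambda|<2\kappa h$. We also have, for non-empty $S$ and real energies such that $\lambda-E_n$ and $\hat\lambda-E_n$ lie in $[0,10\nu_n]$ for all $n\in S$,
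\begin{equation}\label{holder}
|\lambda-\hat\lambda|+\|\cc^0(\lambda)-\cc^0(\hat\lambda)\|^2\le2|m_S(\lambda)-m_S(\hat\lambda)| .
\end{equation}
This follows from \eqref{sn} and $|\sqrt s-\sqrt{\hat s}|^2\le|s-\hat s|$.

For a finite set $\pi$ of positive integers, that is a partition into distinct parts, let
\[
|\pi|=\sum_{k\in\pi}k,\qquad M_\pi=\sum_{k\in\pi}m_0(E_0+kf),
\]
with $M_\pi=+\infty$ if $kf>10\nu$ for some $k\in\pi$.

\begin{theorem}\label{thresholds}
Let $S\subset(-N,N)$ be non-empty and $\pi=\{\max S-n:n\in S\}\setminus\{0\}$. Then $S$ is a solution-set for the mass $M$ if and only if $M>M_\pi$. If $0<M_\pi<\infty$, then
\[
\frac\nu fM_\pi-|\pi|\asymp h\sum_{k\in\pi}k^2 .
\]
\end{theorem}

\begin{proof}
By translation, $m_n(\lambda)=m_0(\lambda-nf)$ for $|n|<N$. The increasing function $m_S$ equals $M_\pi$ at $E_{\max S}$, and it exceeds $2$ before $\lambda-E_{\min S}$ reaches $10\nu$. This proves the first statement. The second one is \eqref{second} with $\Delta=kf$, summed over $k\in\pi$.
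\end{proof}

\begin{remark}
In the tight-binding model all the partitions of an integer bifurcate together, when $M\nu/f$ equals that integer \cite{S1,S2}. The true thresholds are larger. The displacement is of order one when $\pi$ has a part comparable to $\nu/f$.
\end{remark}

The next estimate will be used to count states. Its proof is in the Appendix.

\begin{lemma}\label{partitions}
Let $P(x)=\sum_{|\pi|\le x}2^{\sharp\pi}$ and $g_\star=\int_0^\infty\log(1+2e^{-s})ds$. Then $\log P(x)=2\sqrt{g_\star x}+\asy(x^{1/4})$ as $x\to\infty$.
\end{lemma}

\section{Fixed point argument}\label{fixed}

We now solve \eqref{lattice} at the sites where $E_n$ is not too close to $\lambda$. The amplitudes on the set $B$ of the remaining sites are kept as parameters.

\begin{lemma}\label{elimination}
Let $\lambda_0$ be real with $|\lambda_0-\Lambda|\le3\kappa h$, and let $\beta^2\le\gamma\le h^3$. Let $B$ and $S$ be disjoint finite sets such that
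\[
|\lambda_0-E_n|\ge2\gamma\ \ (n\notin B),\qquad 0<\lambda_0-E_n\le10\nu_n\ \ (n\in S),\qquad m_S(\lambda_0)\le3,
\]
and fix signs on $S$. For complex $|\lambda-\lambda_0|<\gamma$ and $\|(c_n)_{n\in B}\|<1$, the equations $t_n=0$, $n\notin B$, have exactly one solution
\[
c_n=c_n^0(\lambda)+e_n\quad(n\notin B),\qquad\|\mathbf e\|\le\gamma .
\]
It is holomorphic, it is real for real data, and $\|\mathbf e\|\le3\beta^8$. On this solution
\begin{equation}\label{reduced}
\begin{aligned}
t_n&=\tau_n(c_n,\lambda)+\asy(\beta^{10})\qquad(n\in B),\\
\MM&=m_S(\lambda)+\sum_{n\in B}K_n(c_n^2,\lambda)+\asy(\beta^8).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sn}, $\operatorname{Re}s_n(\lambda)>0$ for $n\in S$, so $\cc^0(\lambda)$ is holomorphic, and $\|\cc^0(\lambda)\|^2\le5$. For $n\notin B$ we have $\tau_n(c_n^0,\lambda)=0$. The number $a_n=\partial_c\tau_n(c_n^0,\lambda)$ equals $T_n(0,\lambda)$ if $n\notin S$, and it equals $2s_n\partial_sT_n\simeq2(\lambda-E_n)$ if $n\in S$. In both cases $|a_n|\ge\frac9{10}\gamma$.

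By Cauchy's estimates, $|\partial_c^2\tau_n|\le Ch$ and $\|D_\cc\mathbf r\|\le C\beta^{10}$ for $\|\cc\|\le R/2$. Hence on the ball $\|\mathbf e\|\le\gamma$ the map $e_n\mapsto e_n-t_n/a_n$ has Lipschitz constant at most $Ch+C\beta^{10}/\gamma\le\frac12$. Its value at $0$ has norm at most $\frac{10}9\beta^8$. The contraction principle gives the solution, and \eqref{reduced} follows from \eqref{remainder}.
\end{proof}

\section{Existence and classification of stationary solutions}\label{existence}

\begin{theorem}\label{main}
Assume Hyp.1 and Hyp.2. Let $\delta=\beta^{1/4}=e^{-\zeta_0/4h}$ and $M\in[h,2]$.
\begin{itemize}
\item[i.] Every finite-mode state of mass $M$ with $|\lambda^S-\Lambda|\ge\delta$ is within distance $\delta$ of a solution of \eqref{SW} of mass exactly $M$.
\item[ii.] Every solution of mass $M$ with $\delta\le|\lambda-\Lambda|\le2\kappa h$ is within distance $\delta$ of a finite-mode state of mass $M$.
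\item[iii.] If $|\lambda^S-E_n|\ge\delta^{1/3}$ for all $n$, the solution in {\rm i} is unique.
\end{itemize}
\end{theorem}

\begin{proof}
i. The linearized equation may be singular, so we use a topological argument. Since $E_n$ takes at most $Ch^{-2}$ values, we can choose
\[
\lambda_-\in[\lambda^S-2\beta,\lambda^S-\beta],\qquad \lambda_+\in[\lambda^S+h^{-3}\beta,\lambda^S+2h^{-3}\beta]
\]
at distance at least $2\beta^2$ from all of them. Let $B=\{n:\lambda_-<E_n<\lambda_+\}$ and $S'=S\setminus B$. The set $B$ contains no flat site, so $\sharp B\le Ch^{-2}$. A flat site of $S$ carries a mass of at least $\delta/(2\nu_n)$, so $\sharp S\le\delta^{-1}$. Moreover
\[
0\le M-m_{S'}(\lambda^S)\le Ch^{-2}\beta/\nu .
\]
Thus $S'\ne\emptyset$, and \eqref{sn} gives
\begin{equation}\label{ends}
m_{S'}(\lambda_-)\le M-\beta,\qquad M+\beta\le m_{S'}(\lambda_+)\le3 .
\end{equation}

We apply Lemma \ref{elimination} to $B$ and $S'$, with $\gamma=\beta^2$, at every point of $[\lambda_-,\lambda_+]$. By uniqueness the solutions fit together continuously. It remains to solve $\MM=M$ and $t_n=0$, $n\in B$. We do so in the set
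\[
\lambda_-\le\lambda\le\lambda_+,\qquad |c_n|\le b_n(\lambda):=\sqrt{\max(s_n(\lambda),0)}+\beta\quad(n\in B),
\]
which is a box in the variables $\lambda$ and $c_n/b_n(\lambda)$. Since $b_n^2\ge s_n+\beta^2$, we have $\tau_n(b_n,\lambda)\ge\frac12\nu_n\beta^3$. So $\pm t_n>0$ on the faces $c_n=\pm b_n$. On the face $\lambda=\lambda_-$ we have $|c_n|\le\beta$ for $n\in B$, and $\MM<M$ by \eqref{reduced} and \eqref{ends}. On the face $\lambda=\lambda_+$ we have $\MM>M$, because $K_n\ge0$. The Poincar\'e-Miranda theorem gives a zero in the box.

Let $\cc^0(\lambda^S)$ be the sequence of the given state. At the zero,
\[
\|\cc-\cc^0(\lambda^S)\|^2\le h^{-C}\beta\,(\sharp S+\sharp B)\le h^{-C}\beta^{3/4}.
\]
By \eqref{remainder} and \eqref{lip} the distance is at most $h^{-C}\beta^{3/8}\le\delta$.

ii. By Lemma \ref{reduction} the solution is $\psi(\cc,\lambda)$, with
\[
\sum_n|c_nT_n(c_n^2,\lambda)|^2\le\beta^{20},\qquad \Big|M-\sum_nK_n(c_n^2,\lambda)\Big|\le\beta^{10}.
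\]
In particular $\|\cc\|^2\le3$. Let $S=\{n:|c_n|>\beta\}$ and $\sigma_n=\operatorname{sign}c_n$, so that $\sharp S\le3\beta^{-2}$. For $n\in S$ we have $|T_n|\le\beta^9$. Then \eqref{cellest} and \eqref{sn} give
\begin{equation}\label{occupied}
\tfrac12\nu_nc_n^2\le\lambda-E_n\le2\nu_nc_n^2,\qquad |c_n^2-s_n(\lambda)|\le\beta^8 .
\end{equation}
At a flat site outside $S$ we have $|T_n|\ge\delta/2$, so these sites contribute at most $4\beta^{20}\delta^{-2}$ to $\|\cc\|^2$. The other sites outside $S$ contribute at most $Ch^{-2}\beta^2$. Hence
\[
\|\cc-\cc^0(\lambda)\|^2\le Ch^{-2}\beta^2,\qquad -C\beta^6\le M-m_S(\lambda)\le Ch^{-2}\beta^2 .
\]
So $S\ne\emptyset$. By \eqref{occupied}, $m_n(\lambda)\ge\beta^2/4$ on $S$, and therefore
\[
m_S\Big(\max_{n\in S}E_n\Big)\le m_S(\lambda)-\beta^2/4<M .
\]
As in Theorem \ref{thresholds}, this shows that $S$ is a solution-set. By \eqref{holder}, \eqref{lip} and \eqref{remainder}, the distance from the corresponding state is at most $h^{-C}\beta$.

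iii. We apply Lemma \ref{elimination} with $B=\emptyset$, $\lambda_0=\lambda^S$ and $\gamma=\frac12\delta^{1/3}$. A solution within distance $\delta$ of the state has $\|\cc-\cc^0(\lambda^S)\|\le C\delta$, while $\|\cc^0(\lambda)-\cc^0(\lambda^S)\|\le C\delta/\gamma$ by Cauchy's estimates. Hence it lies on the curve given by the lemma. Along this curve, for real $|\lambda-\lambda^S|\le\delta$, the mass has derivative $m_S'(\lambda)+\asy(\beta^8/\gamma)>0$. So the value $M$ is taken only once.
\end{proof}

We now compare these solutions with the tight-binding approximation, in the setting of \cite{S2}. In the next theorem the constants may depend on $W$.

\begin{theorem}\label{sharp}
Let $W$, $N$ and the non-empty set $S\subset[-N,N]$ be independent of $h$. Let $d_n=\sigma_n[(\mu-fn)/\nu]^{1/2}$ for $n\in S$, with $\mu$ such that $\sum d_n^2=1$, and let $\Phi=\sum_{n\in S}d_nw_n$. For all small $h$ there is a solution of mass $1$ with
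\[
\|\psi-\Phi\|_h\le Ch^{1/2}.
\]
Conversely, every family of solutions with $\|\psi-\Phi\|_h\to0$, normalized or not, satisfies
\[
\liminf_{h\to0}h^{-1/2}\|\psi-\Phi\|_{L^2}>0,\qquad \liminf_{h\to0}\|\psi'-\Phi'\|_{L^2}>0 .
\]
\end{theorem}

\begin{proof}
The perturbation $FW$ is $\asy(h^2)$ and the gap above $\Lambda$ is of order $h$. So $E_n=\Lambda+\asy(h^2)$, $\|u_n-w_n\|_h\le Ch$ and $\nu_n\simeq\nu$. By \eqref{sn}, $S$ is a solution-set for $M=1$, with $\lambda^S-\Lambda\simeq\nu/\sharp S$ and $s_n(\lambda^S)\simeq1/\sharp S\simeq d_n^2$. The upper bound follows from \eqref{cellest} and Theorem \ref{main}.

Fix $n\in S$ and let $e=\psi-\Phi$. On $I_n$ we have
\[
(H_B-\Lambda)e=(\lambda-\Lambda-FW)\psi-\eta\psi^3 .
\]
Suppose that one of the two lower limits is zero. Then, along a sequence, $\tilde e=e_0+o(h^{1/2})$ in $L^2_{\rm loc}$, where the constant $e_0$ is $0$ in the first case and $\tilde e(0)$ in the second. Also $\tilde\psi\to dG_1$ in $L^2\cap L^6$, with $d^2=1/\sharp S$. We rescale the equation and divide it by $h$. With $e_1=(\lambda-\Lambda)/h$ and $e_2=\eta h^{-3/2}\asymp h^{1/2}$ we obtain, in the sense of distributions,
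\[
e_0\big(\omega^2y^2-\omega+o(1)\big)-e_1\big(dG_1+o(1)\big)+e_2\big(d^3G_1^3+o(1)\big)=o(e_2).
\]
Dividing by $\max_i|e_i|$ and passing to a subsequence, we get a non-trivial linear relation between $\omega^2y^2-\omega$, $G_1$ and $G_1^3$. This is impossible.
\end{proof}

\begin{remark}\label{correction}
The basis used in \cite{S2} differs from $(w_n)$ by exponentially small terms in $H^1$ (see \cite{Ca,FS}), and the proof above uses only $d_n^2\simeq1/\sharp S$. So the bound $Ch^{1/4}$ of \cite[Theorem 6]{S2} holds for $\|\cdot\|_h$, where it improves to the optimal $Ch^{1/2}$, but it does not hold for the unweighted $H^1$ norm. The reason is that the reduced resolvent is of order $h^{-3/2}$, and not $h^{-1}$, from $L^2$ to $H^1$. Once $d_nw_n$ is replaced by $\sigma_n\varphi_n$, the error is exponentially small in both norms.
\end{remark}

\section{Bifurcation of stationary solutions}\label{cascade}

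\subsection{Solutions near a threshold}
In the anticontinuous limit a pitchfork occurs when $\lambda$ crosses $E_j$, since the site $j$ may then stay empty or be occupied with either sign. In \eqref{SW} the pitchfork is always broken. The term which breaks it can be far smaller than the remainders in \eqref{reduced}, so we shall control it by showing that it has no complex zeros.

\begin{theorem}\label{fold}
Let $|j|<N$, and assume that $|E_n-E_j|\ge2h^3$ for $|n|\ge N$. Let $S\subset(-N,j)$ be non-empty, let $\sigma\in\{\pm1\}^S$ and $\pi=\{j-n:n\in S\}$, and assume that $M_\pi\le3$. Then there is $M^\star$, with $|M^\star-M_\pi|\le\delta$, such that for $|M-M_\pi|\le h^{20}$ the number of solutions of mass $M$ within distance $h^8$ of $(\Psi^{S,\sigma}(E_j),E_j)$ is
\[
1\ \text{ if }M<M^\star,\qquad2\ \text{ if }M=M^\star,\qquad3\ \text{ if }M>M^\star .
\]
These solutions form two disjoint analytic arcs, on which $\psi(x_j)$ has opposite signs. One arc is a graph over $M$. The other has a single, non-degenerate, turning point at $M^\star$.
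\end{theorem}

\begin{proof}
We apply Lemma \ref{elimination} with $B=\{j\}$, $\lambda_0=E_j$ and $\gamma=h^3$, and we write $c=c_j$. This gives holomorphic functions $\psi(c,\lambda)$, $t(c,\lambda)=t_j$ and $\MM(c,\lambda)$ on the polydisc $|c|<1$, $|\lambda-E_j|<h^3$. We must solve $t=0$, $\MM=M$. The subscripts $e$ and $o$ will denote even and odd parts with respect to $c$.

\emph{Step 1: $t_e$ has no zeros.} Let $\cc^\pm$ be the sequences corresponding to $\pm c$, and $\psi_\pm=\psi(\pm c,\lambda)$. The functions $t_n$ are odd in $\cc$ and couple only nearest neighbors, and $c_n^0=0$ for $n>j$. So the sequence equal to $\cc^-$ for $n\le j$ and to $-\cc^+$ for $n\ge j$ solves the same problem as $\cc^-$. By uniqueness it equals $\cc^-$. Hence $v=\psi_++\psi_-$ vanishes on $[x_j,+\infty)$. On $(-\infty,x_j)$ it solves the linear equation
\[
h^2v''=\big(V+FW-\lambda+\eta(\psi_+^2-\psi_+\psi_-+\psi_-^2)\big)v,
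\]
whose coefficient is bounded by $C$, with
\[
v(x_j)=0,\qquad h^2u_j(x_j)v'(x_j-0)=2t_e .
\]
If $n\in S$ then $|v(x_n)|=|2\sqrt{s_n(\lambda)}+\asy(\beta^8)|\,u_n(x_n)\ge h$, and $x_j-x_n\le2Na\le C/h$. Gronwall's inequality and \eqref{reduced} give, on the whole polydisc,
\[
e^{-C/h^2}\le|t_e|\le C\beta^{10}.
\]
Thus $\log|t_e|$ is harmonic in each variable and bounded by $Ch^{-2}$. On the polydisc with halved radii the gradient estimate for harmonic functions yields
\begin{equation}\label{logder}
|\partial_ct_e|\le Ch^{-2}|t_e|,\qquad|\partial_\lambda t_e|\le Ch^{-5}|t_e| .
\end{equation}
The action $\mathcal A(c,\lambda)=\frac12q_\lambda(\psi,\psi)+\frac\eta4\int\psi^4$ satisfies $\partial_c\mathcal A=t$ and $\partial_\lambda\mathcal A=-\frac12\MM$, because $\psi$ solves \eqref{SW} away from $x_j$ and $\psi(x_j)=cu_j(x_j)$. Therefore
\begin{equation}\label{maxwell}
\partial_c\MM_o=-2\,\partial_\lambda t_e .
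\end{equation}

\emph{Step 2: normal form.} Let $k=\sharp S$ and
\[
c=h^3Y,\qquad\lambda=E_j+\nu h^6L,\qquad\hat t=\frac t{\nu h^9},\qquad\hat\mu=\frac{\MM-M_\pi}{kh^6}.
\]
The number $Q=\hat t(0,0)$ is real, and $0<|Q|\le\beta^9$. By \eqref{cellest}, \eqref{sn} and \eqref{reduced}, uniformly for complex $|Y|<5$ and $|L|<60$,
\[
\hat t=Y^3-LY+o(1),\qquad\hat\mu=L+Y^2/k+o(1).
\]
On the same set \eqref{logder} and \eqref{maxwell} give
\[
\hat t_e=Q(1+\asy(h)),\qquad|\hat\mu_o|\le C\nu h|Q| .
\]
For $|Y|<4$ and $|\mu|<4$, Rouch\'e's theorem shows that the equation $\hat\mu=\mu$ has exactly one solution $L(Y,\mu)=\mu-Y^2/k+o(1)$. Since $\partial_L\hat\mu=1+o(1)$, we have $L(Y,\mu)-L(-Y,\mu)=o(|Q|)$. So the function $p(Y,\mu)=\hat t(Y,L(Y,\mu))$ satisfies
\[
p_e=Q(1+o(1)),\qquad p_o=(1+1/k)Y^3-\mu Y+o(1).
\]
The function $Qp_o/p_e$ is odd in $Y$, and we write it as $Y\Gamma(Y^2,\mu)$. The equation $p=0$ becomes
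\begin{equation}\label{normal}
Y\,\Gamma(Y^2,\mu)=-Q,\qquad\Gamma(s,\mu)=(1+1/k)s-\mu+o(1).
\end{equation}
The function $\Gamma$ is holomorphic, so this expansion may be differentiated. Since $m_S(E_j)=M_\pi$ and $T_j(0,E_j)=0$, it follows from \eqref{reduced} that $L(0,0)=\asy(\beta^7)$, and that both first derivatives of $\hat t$ at $(0,L(0,0))$ are $\asy(\beta^7)$. Hence $\Gamma(0,0)=\asy(\beta^7)$.

\emph{Step 3: real roots.} Let $-1\le\mu\le1$ and $g(Y,\mu)=Y\Gamma(Y^2,\mu)$. On $0<Y\le2$ we have $\partial_Y^2g>0$ and $\partial_\mu g<0$, while $g(0,\mu)=0$ and $g(2,\mu)>1$. As $g$ is odd, the roots of \eqref{normal} in $[-2,2]$ of one sign correspond to the roots of $g=|Q|$ in $(0,2]$, and those of the other sign to the roots of $g=-|Q|$.

The first equation has exactly one root, which is simple. For the second one, consider $\min_{[0,2]}g(\cdot,\mu)$. It is $0$ at $\mu=-1$, it is below $-1/10$ at $\mu=1$, and it is non-increasing, strictly so where it is negative. So it equals $-|Q|$ at exactly one point $\mu^\star$. The second equation has no root, one double root or two simple roots according as $\mu<\mu^\star$, $\mu=\mu^\star$ or $\mu>\mu^\star$. At the double root $2Y^3\partial_s\Gamma=|Q|$ and $\Gamma=-2Y^2\partial_s\Gamma$, so $\mu^\star=\asy(\beta^6)$. We set $M^\star=M_\pi+kh^6\mu^\star$.

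It remains to compare the neighborhoods. If $|M-M_\pi|\le h^{20}$, the roots of \eqref{normal} satisfy $|Y|\le Ch^7$. Then $|c|\le Ch^{10}$ and, by \eqref{reduced}, $|\lambda-E_j|\le h^{20}$. Cauchy's estimates give $\|\cc^0(\lambda)-\cc^0(E_j)\|\le Ch^{-3}|\lambda-E_j|$, so by \eqref{lip} these solutions are within distance $h^8$. Conversely, for a solution within distance $h^8$ the same estimate gives $\|\cc-\cc^0(\lambda)\|\le Ch^5$. It is therefore one of the solutions of Lemma \ref{elimination}, with $|Y|\le1$ and $|L|\le1$, and it has been counted.
\end{proof}

\subsection{Number of solutions and density of the energies}
We call an energy $\lambda_0$ \emph{interior} if $E_{1-N}<\lambda_0<E_{N-1}$ and $|\lambda_0-E_n|\ge h^{5/4}$ for all $|n|\ge N-1$. For example, let $N=\lfloor\kappa h/f\rfloor-1$, and let $W(x)=x$ for $|x|\le(N+\frac12)a$ and $W=0$ elsewhere. Then every energy with $2h^{5/4}\le|\lambda_0-\Lambda|\le\kappa h/2$ is interior.

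\begin{theorem}\label{count}
Let $\lambda_0$ be interior. The number $\mathcal N$ of solutions of mass $1$ with $|\lambda-\lambda_0|\le f$ is finite, and
\[
\log\mathcal N=2\sqrt{g_\star\nu/f}+\asy\big((\nu/f)^{1/4}\big).
\]
At least one of these solutions has $|\lambda-\lambda_0|\le Ch^{9/4}$.
\end{theorem}

\begin{proof}
Since $\nu\ll h^{5/4}$, the finite-mode states with $|\lambda^S-\lambda_0|\le2f$ involve only sites $|n|<N$. They coincide with those of the infinite ladder $m_n(\lambda)=m_0(\lambda-nf)$, $n\in\Z$. Up to translations, this ladder has $\sum_{M_\pi<1}2^{\sharp\pi+1}$ states of mass $1$. By Theorem \ref{thresholds} and $h(\nu/f)^2\le C$, this number lies between $2P(\nu/f-C)$ and $2P(\nu/f)$. Each translation class has exactly one energy in every half-open interval of length $f$.

By Theorem \ref{main}, each state has a solution within distance $\delta$, and conversely. A state has at most three such solutions. Indeed, either Theorem \ref{main}.iii applies, or $|\lambda^S-E_j|<\delta^{1/3}$ for some $j\ge\max S$. In the latter case Theorem \ref{fold} applies to $S\setminus\{j\}$, because the state and its mass are then exponentially close to those at the threshold. A solution is close to at most three states, because the amplitude at a site with $|\lambda-E_n|\ge f/3$ is either zero or at least $h^{1/4}/C$ in modulus, and this determines $S$ and $\sigma$ except at one site. Therefore
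\[
P(\nu/f-C)/C\le\mathcal N\le CP(\nu/f),
\]
and Lemma \ref{partitions} gives the first claim.

Let $k=\lfloor\sqrt{\nu/f}\rfloor$. A set of $k$ sites chosen among $k+1$ consecutive ones has $|\pi|\le k(k+1)/2$, so it is a solution-set. We can pass from a block of $k$ consecutive sites to its right translate through such sets, moving one site by one step at a time. Each move changes the function $m_S$ by at most $2f/\nu$, while $m_S'\ge k/(2\nu)$. So it changes $\lambda^S$ by at most $4f/k\le Ch^{9/4}$. Theorem \ref{main}.i completes the proof.
\end{proof}

\section{Stationary solutions for the true Stark potential}\label{true}

We now drop Hyp.2 and take $W(x)\equiv x$. For $n=0$, Lemmas \ref{cell} and \ref{ground} involve $W$ only on $I_0$. We define $\varphi_n$ and $m_n$ by translation, and then \S\ref{anti} applies to all finite sets $S\subset\Z$. A translation by $a$ maps solutions to solutions and shifts $\lambda$ by $f$, so it is enough to consider $\max S=0$. Let $A$ be as in \eqref{defA}, and let
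\[
X=(\max V+2)/F .
\]
To the left of $-X$ the energies under consideration lie above all the barriers.

\begin{theorem}\label{stark}
Assume Hyp.1 and $W(x)\equiv x$. For every $\rho>0$ there are $\zeta>0$ and $h^\star>0$ such that the following holds for $h<h^\star$ and for every finite-mode state $(\Psi,\lambda^S)$ of mass $M\in[h,2]$ with $\max S=0$.
\begin{itemize}
\item[i.] Equation \eqref{SW} has a smooth real solution $(\psi,\lambda)$ on $\R$ such that
\begin{gather}
|\lambda-\lambda^S|+\|\psi-\Psi\|_{H^1(-X,+\infty)}\le e^{-\zeta/h},\label{core}\\
|\psi(x)|\le e^{-(A-\rho)/(hF)}|x|^{-1/4}\qquad\text{for }x\le-X .\label{tail}
\end{gather}
\item[ii.] Every real solution on $\R$ which satisfies \eqref{core} has
\[
\limsup_{x\to-\infty}|x|^{1/4}|\psi(x)|\ge e^{-(A+\rho)/(hF)}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $U=V+Fx$ and $X_0=1/h$. Since $\lambda^S-E_n\le3\nu$ on $S$, the function $\Psi$ is supported in $[-Ch^{-1/2},a/2]$. We fix a small $\xi>0$, depending on $\rho$, and then a small $\zeta'>0$, depending on $\xi$. We set $\gamma=e^{-\zeta'/h}$. The constants $C$ do not depend on $\xi$ unless this is indicated.

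By a \emph{barrier} we mean a connected component $(b_-,b_+)$ of $\{U>\xi^2\}\cap(-X,-X_0)$ of length greater than $\xi$. There are at most $X/\xi$ barriers.

\emph{Step 1: a solution on $(-X,+\infty)$.} We first move the energy slightly, in order to avoid resonances with the higher levels of distant wells. Consider the intervals $(-X,b_-+\xi)$, one for each barrier, and the components of $(-X,+\infty)\setminus\bigcup_{n\in S}\bar I_n$. Let $\Sigma$ be the set of all Dirichlet eigenvalues below $1$ of $H$ on these intervals. Since $U\ge-C$ on $(-X,+\infty)$ and $U\ge1$ for $x\ge1/F$, the min-max principle gives $\sharp\Sigma\le h^{-C}$. We may thus choose
\[
\lambda\in[\lambda^S+\gamma,\lambda^S+\gamma^{1/2}]\quad\text{with}\quad\operatorname{dist}(\lambda,\Sigma)\ge\gamma .
\]
Let $\Psi_\lambda=\Psi^{S,\sigma}(\lambda)$. By \eqref{holder} and Cauchy's estimates for $\phi_0$, we have $\|\Psi_\lambda-\Psi\|_{H^1}\le h^{-C}\gamma^{1/4}$.

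Let $\mathcal L=H-\lambda+3\eta\Psi_\lambda^2$ on $(-X,+\infty)$, with a Dirichlet condition at $-X$. It has compact resolvent. Let $\mathcal L_0$ be the same operator with further Dirichlet conditions at the endpoints of the cells $I_n$, $n\in S$. On such a cell $\eta\varphi_n^2\le C(\lambda-E_n)$, and by first order perturbation theory the lowest eigenvalue of $\mathcal L_0$ is
\[
E_n-\lambda+3\eta\int\varphi_n^2u_n^2+\asy\big((\lambda-E_n)^2/h\big)\simeq2(\lambda-E_n).
\]
This is at least $\gamma$. By the choice of $\lambda$ it follows that $\mathcal L_0$ has no spectrum in $(-\gamma,\gamma)$.

Suppose that $\mathcal L$ has a normalized eigenfunction $v$ with eigenvalue in $[-\gamma/2,\gamma/2]$. Then $\|v\|_{L^\infty}\le C/h$. Within $a/4$ of the added Dirichlet points we have $U\ge1/C$. So by \eqref{barrier}, $v$ and $v'$ are $\asy(e^{-1/(Ch)})$ within $a/8$ of these points. Cutting $v$ off there, we get a quasimode of $\mathcal L_0$ with error $e^{-1/(Ch)}$, which is impossible if $\zeta'$ is small. Hence $\|\mathcal L^{-1}\|\le2/\gamma$. Since $\mathcal L+C\ge h^2(1-d^2/dx^2)$, the norm of $\mathcal L^{-1}$ from $H^{-1}$ to $H_0^1$ is at most $Ch^{-2}\gamma^{-1}$.

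The residual $r=(H-\lambda)\Psi_\lambda+\eta\Psi_\lambda^3$ is a sum of Dirac masses, and $\|r\|_{H^{-1}}\le\beta^{10}$ by Lemma \ref{cell}. If $\zeta'\le\zeta_0$, the map
\[
\theta\mapsto-\mathcal L^{-1}\big(r+3\eta\Psi_\lambda\theta^2+\eta\theta^3\big)
\]
is a contraction of the ball of radius $\gamma^2$ in $H_0^1(-X,+\infty)$. Its fixed point gives a smooth real solution $\psi=\Psi_\lambda+\theta$ on $[-X,+\infty)$, and \eqref{core} holds with $\zeta=\zeta'/6$.

\emph{Step 2: lower bound at $-X$.} Let $\psi$ be any real solution satisfying \eqref{core}. On $(-X,a)$ it solves $h^2\psi''=(U+p)\psi$, with $p=\eta\psi^2-\lambda=\asy(h)$. The function
\[
Z=\big((|U|+\xi^2)\psi^2+h^2\psi'^2\big)^{1/2}
\]
does not vanish, and $(Z^2)'=|U|'\psi^2+2(2U_++\xi^2+p)\psi\psi'$ almost everywhere, where $U_+=\max(U,0)$. Using $2h(|U|+\xi^2)^{1/2}|\psi\psi'|\le Z^2$ we get, for small $h$,
\begin{equation}\label{speed}
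h\,|(\log Z)'|\le\sqrt{U_+}+2\xi .
\end{equation}
By \eqref{core} and $M\ge h$, there are points of $(-X_0,a)$ where $Z\le1$ and points where $|\psi|\ge h/2$. So \eqref{speed} gives $|\log Z(-X_0)|\le Ch^{-2}=o(1/(hF))$. Moreover, summing over the cells we obtain a Riemann sum, and
\[
F\int_{-X}^{-X_0}\sqrt{U_+}\,dx\ \longrightarrow\ \frac1a\int_0^\infty\!\!\int_0^a\sqrt{(V(x)-s)_+}\,dx\,ds=A .
\]
Integrating \eqref{speed} we find
\begin{equation}\label{lower}
hF\log Z(-X)\ge-A-C\xi .
\end{equation}

\emph{Step 3: upper bound at $-X$.} Let $\psi$ be the solution of Step 1, let $(b_-,b_+)$ be a barrier, and put $y=b_-+\xi$. We claim that $\psi(y)\psi'(y)>0$.

Suppose not. Since $U+p\ge\xi^2/4$ on the barrier, we have $|\psi(x)|\ge|\psi(y)|\cosh(\xi(y-x)/2h)$ on $(b_-,y)$. Hence
\[
|\psi(y)|\le C_\xi e^{-\xi^2/4h}\|\psi\|_{L^2(-X,y)}.
\]
Let $\chi$ be a smooth cut-off of fixed shape, supported in $(b_-,y]$, with $\chi(y)=1$. The function $v=\psi-\psi(y)\chi$ is non-zero and vanishes at $-X$ and at $y$. On $(-X,y)$ we have $|\psi|=|\theta|\le C\gamma^2$, and so
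\[
\|(H-\lambda)v\|_{L^2(-X,y)}\le C_\xi\big(\gamma^4+e^{-\xi^2/4h}\big)\|v\|_{L^2(-X,y)}.
\]
If $\zeta'<\xi^2/4$ this contradicts $\operatorname{dist}(\lambda,\Sigma)\ge\gamma$. The claim is proved.

It follows that $\psi$ and $\psi'$ keep a common sign on $(y,b_+)$, say the positive one. There the function $\hat Z=h\psi'+\sqrt U\psi$ satisfies $\hat Z\asymp Z$ and
\[
h\hat Z'=\sqrt U\,\hat Z+\big(p+h(\sqrt U)'\big)\psi\ge\big(\sqrt U-C_\xi h\big)\hat Z .
\]
Therefore
\[
h\log\frac{Z(b_+)}{Z(y)}\ge\int_y^{b_+}\sqrt U\,dx-C_\xi h(1+b_+-y).
\]
Since $U(-X)<0$, every point of $(-X,-X_0)$ outside the intervals $(y,b_+)$ is within $\xi$ of a point where $U\le\xi^2$. At such points $U\le C\xi$, and \eqref{speed} gives $h(\log Z)'\ge\sqrt{U_+}-C\sqrt\xi$. Adding all the contributions we obtain
\begin{equation}\label{upper}
hF\log Z(-X)\le-A+C\sqrt\xi .
\end{equation}

\emph{Step 4: the region $x\le-X$.} Here $k=\sqrt{\lambda-U}$ satisfies $k\ge1$, $k^2\asymp F|x|$ and $|(k^{-1})'|+|(k^{-1})''|\le Ck^{-3}$. We use the Liouville-Green energy, with a correction for the cubic term:
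\[
\mathcal E=k\psi^2+h^2k^{-1}\psi'^2-h^2(k^{-1})'\psi\psi'-\tfrac12\eta k^{-1}\psi^4 .
\]
From $h^2\psi''=-k^2\psi+\eta\psi^3$ we compute
\[
\mathcal E'=-h^2(k^{-1})''\psi\psi'-\tfrac32\eta(k^{-1})'\psi^4 .
\]
On any interval where $|\psi|\le1$ it follows that
\begin{equation}\label{LG}
\mathcal E\asymp k\psi^2+h^2k^{-1}\psi'^2,\qquad\int|(\log\mathcal E)'|\,dx\le Ch\int_{-\infty}^{-X}k^{-3}dx\le\frac Ch .
\end{equation}
By a continuity argument, if $\mathcal E\le e^{-1/h^2}$ at one point, then the solution extends to all of $(-\infty,-X]$ with $|\psi|\le1$, and $\mathcal E$ varies there by a factor of at most $e^{C/h}$. In this case $\mathcal E(-X)\asymp Z(-X)^2$. Recall that $1/(hF)\asymp h^{-3}$.

By \eqref{upper} this applies to the solution of Step 1, and it gives
\[
\psi(x)^2\le e^{C/h}Z(-X)^2|x|^{-1/2},\qquad x\le-X .
\]
For $\xi$ small this is \eqref{tail}, and i is proved.

Finally, suppose that a solution satisfies \eqref{core} and violates ii. Then $\psi\to0$ at $-\infty$, and $\psi$ oscillates there by Sturm's theorem. At the zeros of $\psi'$ far enough to the left we have $\mathcal E\le k\psi^2\le e^{-2(A+\rho)/(hF)}$. Hence $Z(-X)\le e^{C/h}e^{-(A+\rho)/(hF)}$, which contradicts \eqref{lower} for $\xi$ small.
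\end{proof}

\begin{remark}
The tail cannot be traded for membership in $H^1(\R)$. For a non-zero solution in $H^1(\R)$, \eqref{LG} would bound $\mathcal E$ from below near $-\infty$, while $\mathcal E/k$ would be integrable there, and $1/k$ is not. So the normalization makes sense only in the trapping region, where it holds up to the error in \eqref{core}.
\end{remark}

\begin{remark}
The classification survives locally. Let $L=h^{-3/4}$, and let $\psi$ be a real solution for $W\equiv x$ with $|\lambda-E_0|\le f$ and $\int_{-3L}^{3L}\psi^2\le2$. Then
\[
\|\psi-\Psi^{S,\sigma}(\lambda)\|_{H^1(-L,L)}\le\delta
\]
for some finite set $S$, possibly empty, and some signs $\sigma$. Indeed, take a cut-off $\chi$ equal to $1$ on $[-2L,2L]$ and supported in $(-3L,3L)$. Multiplying \eqref{SW} by $\chi^2\psi$ shows that $\chi\psi$ satisfies the hypothesis of \eqref{defR}. We apply Lemma \ref{reduction} to the sequence of $\chi\psi$, with $W$ truncated at $\pm3L$. Its uniqueness argument works on each $J_n$ separately, so \eqref{lattice} holds for $|x_n|\le L+a$. At each of these sites either $|c_n|\le\beta$ or \eqref{occupied} holds, and the estimate follows.
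\end{remark}

\appendix

\section{Proof of Lemma \ref{partitions}}

For small $t>0$, comparison with an integral gives
\[
\mathcal Z(t)=\sum_\pi2^{\sharp\pi}e^{-t|\pi|}=\prod_{k\ge1}(1+2e^{-kt})=e^{g_\star/t+\asy(1)}.
\]
The upper bound is the inequality $P(x)\le e^{tx}\mathcal Z(t)$ with $t=\sqrt{g_\star/x}$.

For the lower bound, give $\pi$ the probability $2^{\sharp\pi}e^{-t|\pi|}/\mathcal Z(t)$. The events $k\in\pi$ are independent, with probabilities $2/(2+e^{kt})$. Hence $|\pi|$ has mean $g_\star t^{-2}+\asy(t^{-1})$ and variance $\asy(t^{-3})$. Choose $t$ so that $g_\star t^{-2}=x-Kx^{3/4}$, where $K$ is a large constant. By Chebyshev's inequality, $x-2Kx^{3/4}\le|\pi|\le x$ with probability at least $\frac12$. Therefore
\[
P(x)\ge\tfrac12\mathcal Z(t)\,e^{t(x-2Kx^{3/4})}\ge e^{2\sqrt{g_\star x}-Cx^{1/4}}. \qquad\qed
\]

\begin{thebibliography}{99}

\bibitem{AA} G.L. Alfimov and A.I. Avramenko, {\it Coding of nonlinear states for the Gross-Pitaevskii equation with periodic potential}, Physica D {\bf 254} (2013), 29--45.

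\bibitem{ABK} G.L. Alfimov, V.A. Brazhnyi and V.V. Konotop, {\it On classification of intrinsic localized modes for the discrete nonlinear Schr\"odinger equation}, Physica D {\bf 194} (2004), 127--150.

\bibitem{AFMZ} G.L. Alfimov, A.P. Fedotov, Ya.A. Murenkov and D.A. Zezyulin, {\it Towards the complete description of stationary states of a Bose-Einstein condensate in a one-dimensional quasiperiodic lattice: a coding approach}, arXiv:2602.17172.

\bibitem{Ca} U. Carlsson, {\it An infinite number of wells in the semi-classical limit}, Asymptotic Anal. {\bf 3} (1990), 189--214.

\bibitem{FPST} G. Ferrari, N. Poli, F. Sorrentino and G.M. Tino, {\it Long-lived Bloch oscillations with bosonic Sr atoms and application to gravity measurement at the micrometer scale}, Phys. Rev. Lett. {\bf 97} (2006), 060402.

\bibitem{FS} R. Fukuizumi and A. Sacchetti, {\it Stationary states for nonlinear Schr\"odinger equations with periodic potentials}, J. Stat. Phys. {\bf 156} (2014), 707--738.

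\bibitem{GKK} M. Gl\"uck, A.R. Kolovsky and H.J. Korsch, {\it Wannier-Stark resonances in optical and semiconductor superlattices}, Phys. Rep. {\bf 366} (2002), 103--182.

\bibitem{He} B. Helffer, {\it Semi-classical analysis for the Schr\"odinger operator and applications}, Lecture Notes in Math. {\bf 1336}, Springer (1988).

\bibitem{MA} R.S. MacKay and S. Aubry, {\it Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators}, Nonlinearity {\bf 7} (1994), 1623--1643.

\bibitem{PSM} D. Pelinovsky, G. Schneider and R.S. MacKay, {\it Justification of the lattice equation for a nonlinear elliptic problem with a periodic potential}, Comm. Math. Phys. {\bf 284} (2008), 803--831.

\bibitem{REWWK} K. Rapedius, C. Elsen, D. Witthaut, S. Wimberger and H.J. Korsch, {\it Nonlinear resonant tunneling of Bose-Einstein condensates in tilted optical lattices}, Phys. Rev. A {\bf 82} (2010), 063601.

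\bibitem{S1} A. Sacchetti, {\it Bifurcation trees of Stark-Wannier ladders for accelerated Bose-Einstein condensates in an optical lattice}, Phys. Rev. E {\bf 95} (2017), 062212; arXiv:1612.09101.

\bibitem{S2} A. Sacchetti, {\it Nonlinear Stark-Wannier equation}, SIAM J. Math. Anal. {\bf 50} (2018), 5783--5810. We refer to the text and numbering of arXiv:1703.07245.

\bibitem{S3} A. Sacchetti, {\it Derivation of the tight-binding approximation for time-dependent nonlinear Schr\"odinger equations}, arXiv:1902.09143.

\bibitem{Si} B. Simon, {\it Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e A {\bf 38} (1983), 295--308.

\bibitem{TKFS} G. Theocharis, P.G. Kevrekidis, D.J. Frantzeskakis and P. Schmelcher, {\it Symmetry breaking in symmetric and asymmetric double-well potentials}, Phys. Rev. E {\bf 74} (2006), 056608.

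\bibitem{WSM} S. Wimberger, P. Schlagheck and R. Mannella, {\it Tunnelling rates for the nonlinear Wannier-Stark problem}, J. Phys. B {\bf 39} (2006), 729--740.

\bibitem{ZW} Y. Zhang and B. Wu, {\it Composition relation between gap solitons and Bloch waves in nonlinear periodic systems}, Phys. Rev. Lett. {\bf 102} (2009), 093905.

\end{thebibliography}

\end{document}
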